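\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\bf A proof by symmetry of the double bounded key identity for G\"ollnitz's (big) partition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the double bounded key identity of Alladi and Berkovich, and of its triple bounded extension by Berkovich and Riese, for all integer values of the parameters. By induction, the difference of the two sides is independent of two of the bounds, and is therefore symmetric in the three colors. Once the colors are suitably ordered, the two bounds can be chosen so that the multiple sum vanishes term by term, except in one easy diagonal case. Only the $q$-Pascal rules and the $q$-binomial theorems are used. The bounded version of G\"ollnitz's theorem follows.
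\end{abstract}

\section{Introduction}

This note gives an elementary proof of the double bounded \emph{key identity} found by Alladi and Berkovich \cite{AB} for the partition theorem of G\"ollnitz \cite{G}. We prove it with a third bound $K$, in the form due to Berkovich and Riese \cite{BR}: \emph{For all integers $i,j,k,K,L,M$,}
\begin{align}
&\sum q^{T_t+T_{ab}+T_{ac}}
\qb{L-t+b}{b}\qb{L-t}{ab}\qb{M-t+c}{c}\qb{M-t}{ac}\notag\\
&\qquad\times\left\{q^{T_{bc}}\qb{K-t+a}{a}\qb{M-t}{bc}
+q^{T_{bc-1}}\qb{K-t+a-1}{a-1}\qb{M-t}{bc-1}\right\}\notag\\
&=\sum_{s\ge0}q^{s(M+2)-T_s+T_{i-s}+T_{j-s}+T_{k-s}}
\qb{K-s}{i-s}\qb{L-i}{j-s,\,s}\qb{M-i-j}{k-s}.\label{main}
\end{align}
\emph{Here $t=a+b+c+ab+ac+bc$, and the first sum runs over the nonnegative integers $a,b,c,ab,ac,bc$ with}
\begin{equation}\label{con}
i=a+ab+ac,\qquad j=b+ab+bc,\qquad k=c+ac+bc.
\end{equation}

As in \cite{AB}, the symbols $ab$, $ac$, $bc$ are single variables, not products. We write $T_n=n(n+1)/2$, and define $(x)_n$ for every integer $n$ by $(x)_0=1$ and $(x)_{n+1}=(1-xq^n)(x)_n$. For any integer $N$, and with $n=n_1+\dots+n_r$,
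\begin{equation}\label{def}
\qb{N}{n_1,\dots,n_r}=
\begin{cases}
\dfrac{(q^{N-n+1})_n}{(q)_{n_1}\cdots(q)_{n_r}},&\text{if } n_1,\dots,n_r\ge0,\\[2mm]
0,&\text{otherwise}.
\end{cases}
\end{equation}
When $K=L$, the first two brackets on the right of \eqref{main} multiply to $\qb{L-s}{s,\,i-s,\,j-s}$, and \eqref{main} is exactly the double bounded identity \cite[(1.1)]{AB}. Letting all the bounds tend to infinity gives the key identity of Alladi, Andrews and Gordon \cite{AAG}.

The following standard facts, valid for all integers $N,m,n$, are the only ones we need. Directly from \eqref{def},
\begin{gather}
\qb{N}{m,\,n}=\qb{N}{m}\qb{N-m}{n}=\qb{N}{m+n}\qb{m+n}{n},\label{split}\\
\qb{N}{n}=\qb{N-1}{n}+q^{N-n}\qb{N-1}{n-1}=q^n\qb{N-1}{n}+\qb{N-1}{n-1},\label{pascal}\\
\qb{N}{n}=0\quad\text{if } 0\le N<n.\label{zero}
\end{gather}
The two $q$-binomial theorems
\begin{equation}\label{qbt}
\sum_{n\ge0}q^{T_n}\qb{N}{n}x^n=(-xq)_N,\qquad
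\sum_{n\ge0}\qb{N+n}{n}x^n=\frac1{(x)_{N+1}}
\end{equation}
are clear for $N=0$, and the first rule in \eqref{pascal} carries them from $N-1$ to $N$ and back.

We know of two earlier proofs of the double bounded identity. Alladi and Berkovich \cite{AB} use a recurrence in $L$ to reach the boundary $L=i+j-1$. They then evaluate the boundary sum by a constant term argument and Jackson's ${}_6\phi_5$ summation, which Alladi and Andrews \cite{AA} had used for the unbounded identity. Berkovich and Riese \cite{BR} prove \eqref{main} with three nested recurrences found by computer. The last of these has eight terms and deals with the dependence on $M$. In both proofs the hard part is the boundary sum for general $i,j,k,M$.

The new observation here is that this general boundary sum is never needed. Write $g_{i,j,k}(K,L,M)$ and $p_{i,j,k}(K,L,M)$ for the left and right sides of \eqref{main}. In \S2 we check by hand that both satisfy two short recurrences, which were stated in \cite{BR}. By induction, $g-p$ is then independent of $K$ and $L$. In \S3 we use this freedom twice. The choice $K=L=M$ shows that $g-p$ is symmetric in $i,j,k$, so that we may take $k$ to be the smallest. The choice $K=j+k$, $L=i+j-1$ then makes the sum collapse. This completes the proof. In \S4 we deduce the bounded partition theorem of \cite{AB}, and \S5 raises a question.

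\section{Recurrences}

We show that $X=g$ and $X=p$ both satisfy, for all integers $i,j,k,K,L,M$,
\begin{align}
X_{i,j,k}(K,L,M)-X_{i,j,k}(K-1,L,M)&=q^KX_{i-1,j,k}(K-1,L-1,M-1),\label{recK}\\
X_{i,j,k}(K,L,M)-X_{i,j,k}(K,L-1,M)&=q^LX_{i,j-1,k}(K-1,L-1,M-1)\notag\\
&\quad+q^LX_{i-1,j-1,k}(K-1,L-2,M-1).\label{recL}
\end{align}

For $g$, introduce the power series in $A,B,C,z$
\begin{equation}\label{F}
F(K,L,M)=(1+ABCz^2)\,
\frac{(-ABzq)_L\,(-ACzq)_M\,(-BCzq)_M}{(Az)_{K+1}\,(Bz)_{L+1}\,(Cz)_{M+1}}.
\end{equation}
(A similar summation over the colors is carried out on the boundary in \cite[\S3]{AB}.) Expand the six products by \eqref{qbt}, using $a,b,c,ab,ac,bc$ as the exponents of $Az$, $Bz$, $Cz$, $ABz$, $ACz$, $BCz$. The term $1$ of the prefactor produces the first product in the braces of \eqref{main}. The term $ABCz^2=(Az)(BCz)$ raises $a$ and $bc$ by one and produces the second. Hence
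\begin{equation}\label{gF}
g_{i,j,k}(K,L,M)=\sum_{t\ge0}q^{T_t}\,[A^iB^jC^kz^t]\,F(K-t,L-t,M-t),
\end{equation}
where $[\,\cdot\,]$ extracts a coefficient. From \eqref{F} we read off
\begin{align*}
F(K,L,M)-F(K-1,L,M)&=Azq^KF(K,L,M),\\
F(K,L,M)-F(K,L-1,M)&=Bzq^LF(K,L,M)+ABzq^LF(K,L-1,M).
\end{align*}
Replace $K,L,M$ by $K-t,L-t,M-t$ and substitute in \eqref{gF}. Every term on the right then carries a factor $zq^{-t}$. Since $T_t-t=T_{t-1}$, this factor is absorbed by the shift $t\mapsto t+1$, which lowers all three bounds by one. This gives \eqref{recK} and \eqref{recL} for $g$.

For $p$, put $\Delta=M-i-j$ and $e_s=s(M+2)-T_s+T_{i-s}+T_{j-s}+T_{k-s}$. By \eqref{split},
\begin{equation}\label{h}
\begin{gathered}
p_{i,j,k}(K,L,M)=\qb{L-i}{j}\,h_{i,j,k}(K,M),\\
h_{i,j,k}(K,M)=\sum_{s}q^{e_s}\qb{j}{s}\qb{K-s}{i-s}\qb{\Delta}{k-s}.
\end{gathered}
\end{equation}
The sum may be taken over all integers $s$, since only $0\le s\le i$ contribute. Lowering $i$, $j$ or $M$ by one lowers $e_s$ by $i-s$, $j-s$ or $s$, respectively. So the first rule in \eqref{pascal}, applied to $\qb{K-s}{i-s}$, gives term by term
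\[
h_{i,j,k}(K,M)-h_{i,j,k}(K-1,M)=q^Kh_{i-1,j,k}(K-1,M-1),
\]
and \eqref{recK} follows. Next, the left side of \eqref{recL} equals $q^{L-i-j}\qb{L-1-i}{j-1}h_{i,j,k}(K,M)$, and both terms on its right contain the same factor $\qb{L-1-i}{j-1}$. Thus \eqref{recL} follows from
\begin{equation}\label{rech}
h_{i,j,k}(K,M)=q^{i+j}h_{i,j-1,k}(K-1,M-1)+q^{i+j}h_{i-1,j-1,k}(K-1,M-1).
\end{equation}
The right side of \eqref{rech} is
\[
\sum_s\qb{j-1}{s}\left\{q^{e_s+i}\qb{K-1-s}{i-s}\qb{\Delta}{k-s}
+q^{e_s+s}\qb{K-1-s}{i-1-s}\qb{\Delta+1}{k-s}\right\}.
\]
As $e_{s+1}=e_s+\Delta+1-k+2s$, the first rule in \eqref{pascal} gives
\[
q^{e_s+s}\qb{\Delta+1}{k-s}=q^{e_s+s}\qb{\Delta}{k-s}+q^{e_{s+1}}\qb{\Delta}{k-s-1}.
\]
Combine the first piece with the first term in the braces by the second rule in \eqref{pascal}, and replace $s$ by $s-1$ in the second piece. The result is
\[
\sum_sq^{e_s}\left\{q^s\qb{j-1}{s}+\qb{j-1}{s-1}\right\}\qb{K-s}{i-s}\qb{\Delta}{k-s}=h_{i,j,k}(K,M),
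\]
which proves \eqref{rech}.

\section{Symmetry and the boundary identity}

Let $D=g-p$. If one of $i,j,k$ is negative, both sides of \eqref{main} vanish. So let $i,j,k\ge0$, and assume inductively that $D=0$, for all bounds, whenever the sum of the three indices is less than $i+j+k$. Then \eqref{recK} and \eqref{recL} say that $D_{i,j,k}(K,L,M)$ does not depend on $K$ or $L$:
\begin{equation}\label{indep}
D_{i,j,k}(K,L,M)=D_{i,j,k}(M,M,M)\qquad\text{for all integers } K,L,M.
\end{equation}
The same holds for every permutation of $(i,j,k)$.

Now \emph{the right side of \eqref{indep} is symmetric in $i,j,k$}. For $g$ this follows from \eqref{gF}, because $F(N,N,N)$ is symmetric in $A,B,C$. For $p$ it is visible in
\[
p_{i,j,k}(M,M,M)=\sum_{s\ge0}q^{e_s}\qb{M-s}{s,\,i-s,\,j-s,\,k-s}.
\]
We may therefore assume that $k\le\min(i,j)$. By \eqref{indep}, it remains to prove $D=0$ for one pair $K,L$ of our choice. We claim that
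\begin{equation}\label{bdry}
g_{i,j,k}(j+k,\,i+j-1,\,M)=\delta_{i,0}\,\delta_{j,0}=p_{i,j,k}(j+k,\,i+j-1,\,M)
\end{equation}
whenever $0\le k\le\min(i,j)$, where $\delta$ is the Kronecker delta.

The second equality is immediate from \eqref{h}. If $j\ge1$, the factor $\qb{L-i}{j}=\qb{j-1}{j}$ is zero. If $j=0$, then $k=K=0$, and $p=q^{T_i}\qb{0}{i}=\delta_{i,0}$.

For the first equality, consider a nonzero summand of $g$ at $K=j+k$, $L=i+j-1$. By \eqref{con},
\[
L-t+b=j-1-c-bc,\qquad K-t+a=bc.
\]
By \eqref{split}, the summand contains the factor
\[
\qb{L-t+b}{b}\qb{L-t}{ab}=\qb{j-1-c-bc}{j-bc}\qb{b+ab}{ab}.
\]
In the first bracket on the right the top is smaller than the bottom, so by \eqref{zero} the top must be negative. That is, $j\le c+bc$. The two products in the braces of \eqref{main} contain $\qb{bc}{a}$ and $\qb{bc-1}{a-1}\qb{M-t}{bc-1}$, respectively, so both vanish unless $a\le bc$. Consequently
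\[
j\le c+bc=k-ac,\qquad i=a+ab+ac\le bc+ab+ac=j-b+ac\le k-b.
\]
Since $k\le\min(i,j)$, equality holds throughout. Hence $g=0$ unless $i=j=k$. If $i=j=k=n$, the only possible summands have
\[
b=ac=0,\qquad bc=a,\qquad ab=c,\qquad a+c=n,\qquad t=2n.
\]
Here $K-t=0$, $L-t=-1$, and $q^{T_c}\qb{-1}{c}=(-1)^c$ by \eqref{def}. With $N=M-2n$ we obtain from \eqref{qbt}
\begin{align*}
g&=q^{T_{2n}}\sum_{a+c=n}(-1)^c\qb{N+c}{c}\left\{q^{T_a}\qb{N}{a}+q^{T_{a-1}}\qb{N}{a-1}\right\}\\
&=q^{T_{2n}}\,[x^n]\,\frac{(1+x)(-xq)_N}{(-x)_{N+1}}=q^{T_{2n}}\,[x^n]\,1=\delta_{n,0}.
\end{align*}
This proves \eqref{bdry}. The induction is complete, and \eqref{main} holds for all integers $i,j,k,K,L,M$. \hfill$\square$

\medskip
\noindent{\bf Remark 1}: The recurrences and the symmetry hold for each of the two terms of $1+ABCz^2$ separately. The way these terms fit together is used only in the last display.

\section{The bounded version of G\"ollnitz's theorem}

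To pass to partitions we need the case of equal bounds,
\begin{equation}\label{cycle}
g_{i,j,k}(L,L,L)=q^{T_i+T_j+T_k}\qb{L-k}{i}\qb{L-i}{j}\qb{L-j}{k}.
\end{equation}
In \cite{AB} this product comes from the $q$-Pfaff--Saalsch\"utz summation, but \eqref{rech} gives it at once. By \eqref{main} and \eqref{h}, it is enough to show that for $j\ge0$ and all integers $i,k,L$,
\[
h_{i,j,k}(L,L)=q^{T_i+T_j+T_k}\qb{L-k}{i}\qb{L-j}{k}.
\]
For $j=0$ this is $\qb{L}{i}\qb{L-i}{k}=\qb{L}{k}\qb{L-k}{i}$. For $j\ge1$, \eqref{rech} and induction on $j$ give
\[
h_{i,j,k}(L,L)=q^{T_i+T_j+T_k}\left\{q^i\qb{L-1-k}{i}+\qb{L-1-k}{i-1}\right\}\qb{L-j}{k},
\]
and \eqref{pascal} finishes the step.

We now recall the interpretation of \eqref{cycle} from \cite{AAG,AB}. Let $i,j,k\ge0$ and $L\ge\max(i+j,j+k,k+i)$. Take three primary colors $\mathbf A,\mathbf B,\mathbf C$ and three secondary colors, in the order
\[
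\mathbf{AB}<\mathbf{AC}<\mathbf A<\mathbf{BC}<\mathbf B<\mathbf C.
\]
A \emph{Type-1 partition} is a sequence $m_1<\dots<m_t$ of colored positive integers satisfying two conditions. A part equal to $1$ has a primary color. If $m_{r+1}=m_r+1$, then either these two parts have the same primary color or $m_{r+1}$ has the higher color.

Fix $t\le L$, put $N=L-t$, and replace each $m_r$ by $m_r-r$. This lowers the sum by $T_t$. It is a bijection from Type-1 partitions with $t$ parts, all at most $L$, onto the multisets of $t$ colored integers in $[0,N]$ such that
\begin{itemize}
\item no integer is repeated in the same secondary color;
\item $0$ does not occur in color $\mathbf{AB}$ or $\mathbf{AC}$, and it occurs in color $\mathbf{BC}$ only if it also occurs in color $\mathbf A$.
\end{itemize}
Let $z$ mark the number of elements, and weight the colors by $A,B,\dots,BC$. The generating function of all multisets with these two properties is $F(N,N,N)$, where the term $ABCz^2$ accounts for a zero of color $\mathbf{BC}$ together with one zero of color $\mathbf A$. So the terms $t\le L$ of \eqref{gF}, with $K=M=L$, count Type-1 partitions with parts at most $L$ whose color frequencies satisfy \eqref{con}. The terms $t>L$ vanish by \eqref{zero}, because for them $0\le L-i-j+ab=L-t+c<c$.

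On the other side of \eqref{cycle}, \eqref{qbt} shows that for $N\ge0$ the polynomial $q^{T_n}\qb{N}{n}$ counts partitions into $n$ distinct parts at most $N$. We have thus proved Theorem 1 of \cite{AB}.

\begin{thm}[Alladi--Berkovich]
Let $i,j,k\ge0$ and $L\ge\max(i+j,j+k,k+i)$. For every $n$, the following two sets have the same size:
\begin{enumerate}
\item the Type-1 partitions of $n$ with all parts at most $L$ whose color frequencies $a,b,c,ab,ac,bc$ satisfy \eqref{con};
\item the partitions of $n$ into $i$ distinct parts of color $\mathbf A$, each at most $L-k$, together with $j$ distinct parts of color $\mathbf B$, each at most $L-i$, and $k$ distinct parts of color $\mathbf C$, each at most $L-j$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark 2}: Let $L\to\infty$, sum over $i,j,k$, and replace a part $m$ of color $\mathbf{AB},\mathbf{AC},\mathbf A,\mathbf{BC},\mathbf B,\mathbf C$ by $6m-6,\dots,6m-1$, respectively. As explained in \cite{AAG,AB}, this yields G\"ollnitz's original theorem.

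\section{Prospects}

The argument of \S3 needs recurrences that remove some of the bounds, a choice of those bounds that makes the colors interchangeable, and a second choice that is easy for one ordering of the colors. Alladi and Berkovich \cite[\S5]{AB} ask for a bounded form of the four parameter key identity proved in \cite{AAB}. We do not know whether it has one with these three features.

\end{document}
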